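# Complete spectrum of the Temperley-Lieb spin chains with general integrable open boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum, with multiplicities, of the Temperley-Lieb chain of arbitrary spin and length with two independent integrable boundaries, diagonal or not. The characteristic polynomial is a product of spin-1/2 factors with explicit exponents. We solve each factor by Bethe ansatz and prove completeness for the homogeneous chain, for all values of the boundary parameters. The argument also proves the completeness conjecture of Nepomechie and Ravanini for the open XXZ chain.

Keywords: Temperley-Lieb model, non-diagonal K-matrices, spectral multiplicities, completeness of the Bethe ansatz

## 1 Introduction

The Temperley-Lieb algebra [1] ties a whole family of quantum spin chains to the XXZ model. The family contains the biquadratic spin-1 chain [2] and has a member for every spin [3]. The large degeneracies of these chains are understood for periodic boundary conditions and for free ends [4, 5].

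Less is known in the presence of boundary fields. The reflection matrices were found in [6, 7], and the spectrum for general K-matrices was posed as an open problem in [7]. Ribeiro and Lima-Santos [8] solved the spin-1 chain for six pairs of diagonal boundaries by coordinate Bethe ansatz. They tested completeness numerically up to six sites and left the multiplicities open. The later work [9] is also restricted to spin 1 and diagonal boundaries, and leaves the same question open.

Several useful tools come from loop models. The modules of the boundary Temperley-Lieb algebras were studied in [10, 11], and Bethe equations for them were derived in [12, 13]. For even length, the Markov trace of the two-boundary algebra was decomposed over these modules in [14, 15].

For the XXZ chain with arbitrary boundary fields one has functional relations [16] and an inhomogeneous T-Q equation, which is complete for generic inhomogeneities [17]. Conventional Bethe equations require a constraint between the two boundaries [18]. Nepomechie and Ravanini conjectured that two sets of such equations then give the whole spectrum [19]. This is still quoted as a conjecture in [20].

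Here we solve the Temperley-Lieb chain for any spin, any length and any pair of the boundaries of [6, 7], including the non-diagonalizable ones. Theorem 1 factorizes the characteristic polynomial. For even length and projector boundaries, the underlying trace identity is a specialization of [14, 15]. For odd length a new feature appears: several inequivalent XXZ chains contribute, fixed by the relative position of the two boundary matrices. Theorem 2 proves the completeness of the Bethe ansatz for each factor, together with the conjecture of [19].

Section 2 defines the model, section 3 derives the multiplicities and section 4 contains the Bethe ansatz. We conclude in section 5.

## 2 Temperley-Lieb spin chain

Each site carries $\mathbb C^n$ with $n\ge2$, which corresponds to spin $(n-1)/2$. Given an invertible $n\times n$ matrix $b$, we set

$$
U=|b\rangle\langle\bar b|,\qquad |b\rangle=\sum b_{il}|il\rangle,\qquad \langle\bar b|=\sum (b^{-1})_{il}\langle il|,\qquad Q=\langle\bar b|b\rangle=2\cosh\gamma. \tag{1}
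$$

The model of [8] has $n=3$, with non-zero entries $b_{13}=q^{-1}$, $b_{22}=-1$, $b_{31}=q$. The Hamiltonian on $L\ge2$ sites is

$$
H=\sum_{i=1}^{L-1}U_{i,i+1}+B_1+B'_L . \tag{2}
$$

A prime always refers to the right boundary.

The boundary terms produced by the K-matrices of [6, 7] satisfy quadratic equations, and we allow any two matrices with this property. After subtracting multiples of the identity we have

$$
B^2=aB,\qquad B'^2=a'B',\qquad \kappa=\langle\bar b|B\otimes1|b\rangle,\qquad \kappa'=\langle\bar b|1\otimes B'|b\rangle, \tag{3}
$$

where the last two equations define $\kappa,\kappa'$. Replacing $B$ by $B-a$ if necessary, we take its rank $r$ to be at most $n/2$. If $B=0$ we put $r=1$ and $a=0$. Then $\operatorname{Tr}B=ra$ in all cases. We write $a_+=a$, $a_-=0$, $r_+=r$, $r_-=n-r$, and likewise on the right.

We use the functions

$$
x_1=\frac{\sinh(\gamma-\lambda)}{\sinh\gamma},\quad x_2=\frac{\sinh\lambda}{\sinh\gamma},\quad X=x_1x_2,\quad s=x_2(2\lambda),\quad \bar s=s(\gamma-\lambda),\quad \delta=x_1(2\lambda). \tag{4}
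$$

The R-matrix and the K-matrix are

$$
\check R_i(\lambda)=x_1+x_2U_{i,i+1},\qquad K(\lambda)=k(\lambda)+sB,\qquad k(\lambda)=1-\kappa x_2^2-aX, \tag{5}
$$

and $K'$ is defined in the same way. The eigenvalue of $K$ on $B=a_\sigma$ is $k_\sigma(\lambda)=k(-\sigma\lambda)$, for $\sigma=\pm$. Since $UB_1U=\kappa U$, the reflection equation reduces to the elementary identity

$$
k(u)-k(\lambda)=x_2(\lambda-u)\,[\kappa x_2(\lambda+u)+a x_1(\lambda+u)].
$$

Let the cup $\cup_i$ insert $|b\rangle$ at sites $i,i+1$, and let the cap $\cap_i$ contract these sites with $\langle\bar b|$. Then $U_{i,i+1}=\cup_i\cap_i$. Sklyanin's transfer matrix [21] can be written as

$$
t(\lambda)=\cap_{L+1}K'_{L+2}(\gamma-\lambda)\,\check R_L(\lambda-\theta_L)\cdots\check R_1(\lambda-\theta_1)\,K_1(\lambda)\,\check R_1(\lambda+\theta_1)\cdots\check R_L(\lambda+\theta_L)\,\cup_{L+1}. \tag{6}
$$

The inhomogeneities $\theta_i$ vanish unless stated otherwise. From $\cap K'(\gamma-\lambda)\cup=Q+(2\kappa'-Qa')X$ and $K'(\gamma)=1-\kappa'+QB'$ we obtain

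$$
H=\frac{\sinh\gamma}{2Q}\,\frac{dt}{d\lambda}\Big|_{\lambda=0}+\frac{LQ+a+a'}{2}-\frac1Q . \tag{7}
$$

## 3 Spectral multiplicities

### 3.1 Reduction of traces

Powers of $H$ and products of transfer matrices are sums of words in cups, caps, $B$ on the first site and $B'$ on the last site. Inside a word the length $N$ of the chain varies, with $N\equiv L \bmod 2$. Operations on different sites commute, up to relabelling, and

$$
\cap_i\cup_i=Q,\qquad \cap_{i\pm1}\cup_i=1,\qquad \cap_1B\cup_1=\kappa,\qquad \cap_{N-1}B'\cup_{N-1}=\kappa'. \tag{8}
$$

Under the trace a word may be read cyclically. If it contains a cup, then up to powers of $a,a'$ it contains a segment $\cap_iB^eB'^{e'}\cup_l$, with $e,e'\in\{0,1\}$, reaching some length $N\ge2$.

For $N=2$ this segment is one of the numbers $Q,\kappa,\kappa',\langle\bar b|B\otimes B'|b\rangle$. For $N\ge3$ we can move $B$ out of the segment unless $i=l=1$, and $B'$ unless $i=l=N-1$. What remains is either a number, by (8), or $\cap_i\cup_l$ with $|i-l|\ge2$. In the latter case the cap can be applied first, so that the cup only reaches length $N-2$.

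Each step lowers the sum of the lengths reached by the cups. The process therefore ends with one of the *elementary words*

$$
N=0:\ 1;\qquad N=1:\ 1,\ B,\ B',\ (BB')^l;\qquad N\ge2:\ B^eB'^{e'}. \tag{9}
$$

The accumulated coefficient is a monomial in $Q,a,\kappa,a',\kappa'$ and $\langle\bar b|B\otimes B'|b\rangle$, and it is the same for every $n$. The last of these numbers occurs only if the final length is $0$. The reduction also holds on any family of subspaces preserved by the four operations.

### 3.2 Spin-1/2 sectors

Let $Q\ne\pm2$. We realize the same parameters $Q,a,\kappa,a',\kappa'$ with $n=2$. Put

$$
v=-e^\gamma,\qquad \Delta=v^{-1}-v,\qquad \ell_\pm=-\frac{\kappa+v^{\pm1}a}{\Delta},\qquad |b\rangle=|12\rangle-v|21\rangle, \tag{10}
$$

so that $\langle\bar b|=\langle21|-v^{-1}\langle12|$. Define $\ell'_\pm$ in the same way. Then (3) is solved by

$$
B=\begin{pmatrix}\ell_+&B_{12}\\B_{21}&-\ell_-\end{pmatrix},\qquad B'=\begin{pmatrix}-\ell'_-&B'_{12}\\B'_{21}&\ell'_+\end{pmatrix},\qquad \det B=\det B'=0. \tag{11}
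$$

One parameter $\mu$ remains free and can take any complex value. We also name some special values of it:

$$
\mu=B_{12}B'_{21}+B_{21}B'_{12},\qquad \mu_j^{\sigma\sigma'}=v^{1-j}\ell_\sigma\ell'_{\sigma'}+v^{j-1}\ell_{-\sigma}\ell'_{-\sigma'}. \tag{12}
$$

Let $c=\langle\bar b|B\otimes B'|b\rangle$ for even $L$, and $c=\operatorname{Tr}BB'$ for odd $L$. Substituting (11) gives

$$
\mu=c+\mu_2^{++}\quad(L\text{ even}),\qquad \mu=c+\mu_1^{+-}\quad(L\text{ odd}). \tag{13}
$$

This is the open XXZ chain with general boundary fields. We denote its characteristic polynomial, of degree $2^L$, by $\Xi(E;c)$.

The other sectors are invariant subspaces, which we build in the path basis of [11]. Take generic parameters and $B_{12}=1$. To steps $\epsilon_i=\pm$ with heights $h_i=\epsilon_1+\dots+\epsilon_i$ we attach the basis vector

$$
\varphi_{\epsilon_1}(0)\otimes\varphi_{\epsilon_2}(h_1)\otimes\cdots\otimes\varphi_{\epsilon_N}(h_{N-1}),\qquad \varphi_\epsilon(h)=\begin{pmatrix}1\\-v^{\epsilon h}\ell_{-\epsilon}\end{pmatrix}. \tag{14}
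$$

On this vector $B$ equals $a_{\epsilon_1}$. Moreover $\langle\bar b|$ annihilates $\varphi_\epsilon(h)\otimes\varphi_\epsilon(h+\epsilon)$, and

$$
\varphi_+(h)\otimes\varphi_-(h+1)-\varphi_-(h)\otimes\varphi_+(h-1)=v^{-1}(v^h\ell_--v^{-h}\ell_+)\,|b\rangle. \tag{15}
$$

Hence cups, caps and $B$ preserve the final height.

Now fix signs $\sigma,\sigma'$ and an integer $j\equiv L\bmod2$, and choose

$$
B'_{12}=\ell'_{\sigma'}/\zeta,\qquad B'_{21}=-\ell'_{-\sigma'}\zeta,\qquad \zeta=-v^{j-1}\ell_{-\sigma}. \tag{16}
$$

Then $\mu=\mu_j^{\sigma\sigma'}$, and $\varphi_\sigma(\sigma(j-1))$ is an eigenvector of $B'$ with eigenvalue $a'_{\sigma'}$. The paths with $\sigma h_N\ge j$ therefore span an invariant family of subspaces $W_j^{\sigma\sigma'}$. At length $L$,

$$
\dim W_j^{\sigma\sigma'}=\sum_{m=0}^{M}\binom Lm,\qquad M=\frac{L-j}{2}.
$$

We denote the characteristic polynomial of $H$ on this space by $Z_j^{\sigma\sigma'}(E)$.

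We need the elementary traces for $j\ge1$. At $N=0$ the space is zero. At $N=1$ it is zero unless $j=1$, in which case it is a line with $B=a_\sigma$ and $B'=a'_{\sigma'}$.

For $N\ge2$, fix the first $N-1$ steps. If $\sigma h_{N-1}\ge j+1$, both last steps are allowed and $B'$ has both its eigenvalues. If $\sigma h_{N-1}=j-1$, only $a'_{\sigma'}$ occurs. With $p=\epsilon_2+\dots+\epsilon_{N-1}$, whose distribution is symmetric, and $0^0=1$, this gives

$$
\operatorname{Tr}_{W_j^{\sigma\sigma'}}B^eB'^{e'}=\sum_{\epsilon,\epsilon'}(a_\epsilon)^e(a'_{\epsilon'})^{e'}\;\#\{(\epsilon_2,\dots,\epsilon_{N-1}):\ p+\sigma\epsilon+\sigma'\epsilon'\ge j\}. \tag{17}
$$

On the whole spin-1/2 chain the same formula holds without the inequality.

By section 3.1, the coefficients of $Z_j^{\sigma\sigma'}$ are thus polynomials in $Q,a,\kappa,a',\kappa'$. Those of $\Xi$ are polynomials in these and $c$. This defines both for all parameter values. In the same way, the spectrum of $t(\lambda)$ in $W_j^{\sigma\sigma'}$ extends continuously to non-generic boundaries.

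### 3.3 General spin

We return to arbitrary $n$ and define an integer $\nu$ and numbers $c_1,\dots,c_\nu$ by

$$
\begin{aligned}
&L\text{ even}: && \nu=1, && c_1=\langle\bar b|B\otimes B'|b\rangle,\\
&L\text{ odd}: && \nu=\min(r,r'), && \det(z-BB')=z^{n-\nu}\textstyle\prod_{i=1}^\nu(z-c_i).
\end{aligned} \tag{18}
$$

For all integers $j$ we define $D_j=D_j^{\sigma\sigma'}$ by

$$
D_1=r_\sigma+r'_{\sigma'}-n,\qquad D_2=r_\sigma r'_{\sigma'}-1,\qquad D_{j+1}=nD_j-D_{j-1}. \tag{19}
$$

For even $j\ge2$ these are the amplitudes of [14, 15], with non-contractible loop weights $n,r,r'$.

Put $m_j^{\sigma\sigma'}=\max(D_j^{\sigma\sigma'},0)$ for $j\ge1$, and $m_j^{\sigma\sigma'}=0$ for $j\le0$. We have $D_2\ge0$ and $D_2-D_1=(r_\sigma-1)(r'_{\sigma'}-1)+n-2\ge0$. By induction $D_j\ge0$ for all $j\ge2$. The relation $D_{2-j}^{-\sigma,-\sigma'}=-D_j^{\sigma\sigma'}$ holds for $j=1,2$, and hence for all $j$. Consequently

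$$
m_j^{\sigma\sigma'}-m_{2-j}^{-\sigma,-\sigma'}=D_j^{\sigma\sigma'}\qquad\text{for all }j. \tag{20}
$$

We now compare the elementary traces of the $n$-state chain with those of a sum of sectors. The sum consists of the $\nu$ XXZ chains with parameters $c_i$, and $m_j^{\sigma\sigma'}$ copies of each $W_j^{\sigma\sigma'}$.

For $N=0$ both traces equal $1$, and the choice of $c_1$ makes the coefficients of section 3.1 agree.

For $N=1$ we have $m_1^{++}=0$ and

$$
\nu+m_1^{\epsilon+}+m_1^{\epsilon-}=r_\epsilon,\qquad \nu+m_1^{+\epsilon'}+m_1^{-\epsilon'}=r'_{\epsilon'}.
$$

On both sides the traces of $1,B,B',(BB')^l$ are therefore $n$, $ra$, $r'a'$ and $\sum_ic_i^l$.

For $N\ge2$ the $n$-state trace is $\sum_{\epsilon,\epsilon'}(a_\epsilon)^e(a'_{\epsilon'})^{e'}r_\epsilon r'_{\epsilon'}n^{N-2}$. Write $n=x+x^{-1}$ and $T_p=x^p+x^{-p}$. Then $n^{N-2}$ is the sum of $x^p$ over the middle steps. By (17) it suffices to prove, for $p\equiv L\bmod 2$,

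$$
\Phi(p)+\Phi(-p)=r_\epsilon r'_{\epsilon'}T_p,\qquad \Phi(p)=\nu+\sum_{\sigma,\sigma'}\ \sum_{\substack{j\le p+\sigma\epsilon+\sigma'\epsilon'\\ j\equiv L}}m_j^{\sigma\sigma'}. \tag{21}
$$

For $p=0$ the left side is $2(1+D_2^{\epsilon\epsilon'})=2r_\epsilon r'_{\epsilon'}$. For $p=1$ it is $D_3^{\epsilon\epsilon'}+r_\epsilon+r'_{\epsilon'}=nr_\epsilon r'_{\epsilon'}$. By (20), the step from $p-2$ to $p$ amounts to

$$
\sum_{\sigma,\sigma'}D^{\sigma\sigma'}_{p+\sigma\epsilon+\sigma'\epsilon'}=r_\epsilon r'_{\epsilon'}(T_p-T_{p-2}).
$$

Both sides obey the recursion (19) in $p$. Both vanish at $p=1$ and equal $r_\epsilon r'_{\epsilon'}(n^2-4)$ at $p=2$. This proves (21).

All words thus have the same trace on the two sides. Applying this to the powers of $H$ gives our first result.

**Theorem 1.** *For every $n$, $L$ and $b$, and all boundaries satisfying (3),*

$$
\det(E-H)=\prod_{i=1}^{\nu}\Xi(E;c_i)\ \prod_{\substack{1\le j\le L\\ j\equiv L\ (2)}}\ \prod_{\sigma,\sigma'=\pm}Z_j^{\sigma\sigma'}(E)^{\,m_j^{\sigma\sigma'}}. \tag{22}
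$$

The spectrum of $t(\lambda)$ decomposes in the same way. The multiplicities in (22) are algebraic ones, so they are the degeneracies whenever $H$ is diagonalizable.

## 4 Functional Bethe ansatz

It remains to solve the spin-1/2 sectors. Throughout this section $Q\ne0,\pm2$. Eigenvalues of the commuting family $t(\lambda)$ are counted with algebraic multiplicity.

### 4.1 Functional relations

For $n=2$, the operator (6) is the transfer matrix of [16] with $\eta=\mathrm i\pi-\gamma$, up to normalization and a diagonal change of basis. We take the following properties from sections 3 and 4.1 of that paper. The family is commutative, and $t(\lambda)=t(\gamma-\lambda)=t(\lambda+\mathrm i\pi)$ is a polynomial in $X$ of degree at most $L+2$. In terms of

$$
A(\lambda)=\frac{\bar s}{\delta}\,\beta(\lambda)\prod_{i=1}^Lx_1(\lambda-\theta_i)x_1(\lambda+\theta_i),\qquad \beta=k_\sigma k'_{\sigma'}, \tag{23}
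$$

it satisfies, for any choice of $\sigma,\sigma'$,

$$
t(0)=A(0),\qquad t(\tfrac{\mathrm i\pi}2)=A(\tfrac{\mathrm i\pi}2),\qquad t(\theta_i)t(-\theta_i)=A(\theta_i)A(-\theta_i). \tag{24}
$$

Our normalization can be checked from $\check R(\lambda)\check R(-\lambda)=x_1(\lambda)x_1(-\lambda)$, from $K(\lambda)K(-\lambda)=k(\lambda)k(-\lambda)$, and from

$$
t(\theta_L)=\bar s(\theta_L)\,\check R_{L-1}(\theta_L-\theta_{L-1})\cdots K_1(\theta_L)\cdots\check R_{L-1}(\theta_L+\theta_{L-1})\,K'_L(\theta_L). \tag{25}
$$

The other $t(\theta_i)$ follow because conjugation by $\check R_i(\theta_i-\theta_{i+1})$ exchanges $\theta_i$ and $\theta_{i+1}$.

We also need the leading coefficient. Let $\lambda\to+\infty$ and $z=e^\lambda/\Delta$. Then

$$
\begin{gathered}
x_2\sim z,\qquad x_1\sim z/v,\qquad s\sim\Delta z^2,\qquad \bar s\sim-\Delta z^2/v^2,\qquad \delta\sim\Delta z^2/v,\\
k_\sigma(\lambda)\sim\Delta\ell_\sigma z^2,\qquad k_\sigma(\gamma-\lambda)\sim\Delta\ell_{-\sigma}z^2/v^2 .
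\end{gathered} \tag{26}
$$

Also $\check R\sim zG$ with $G=U+v^{-1}$. Explicitly, $G|ii\rangle=v^{-1}|ii\rangle$, $G|12\rangle=|21\rangle$ and $G|21\rangle=|12\rangle+\Delta|21\rangle$. Induction on $L$, starting from $Y_0=\ell_++\ell_-$, gives

$$
G_L\cdots G_1(B+\ell_-)_1G_1\cdots G_L=v^{-L}\begin{pmatrix}Y_L&B_{12}\\B_{21}&0\end{pmatrix}_{L+1},\qquad Y_L=\begin{pmatrix}v^{-1}Y_{L-1}&\Delta B_{12}\\\Delta B_{21}&vY_{L-1}\end{pmatrix}_{L}. \tag{27}
$$

We insert this in (6) and note that $s\bar s=X(2Q-\Delta^2X)$. Up to lower powers of $X$, the result is

$$
t=\mu\,s\bar sX^L+\dots\quad\text{in general},\qquad t=-\Delta Y_LX^{L+1}+\dots\quad\text{if }B'=0. \tag{28}
$$

The operator $Y_L$ is a version of the centralizer studied in [10]. If $Y_{L-1}$ takes the value

$$
y_h=v^{-h}\ell_++v^h\ell_-, \tag{29}
$$

the last matrix in (27) has eigenvectors $\varphi_\pm(h)$ with eigenvalues $y_{h\pm1}$. Hence $Y_L=y_h$ on the paths of final height $h$.

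For the homogeneous chain we are led to the following system for a polynomial $\Lambda$ in $X$:

$$
\begin{gathered}
\deg(\Lambda-\mu s\bar sX^L)\le L+1,\qquad \Lambda=A\ \text{ at }\lambda=0,\tfrac{\mathrm i\pi}2,\\
\Lambda(\lambda)\Lambda(-\lambda)=A(\lambda)A(-\lambda)+O(\lambda^{2L+2}).
\end{gathered} \tag{30}
$$

The first line says that $\Lambda=\Lambda_0+s\bar s(\mu X^L+\tau)$, where $\Lambda_0$ is a fixed linear function of $X$ and $\deg\tau<L$. The second line gives $L$ quadratic equations for the $L$ coefficients of $\tau$.

The homogeneous quadratic parts of these equations vanish only if $\tau(\lambda)\tau(-\lambda)=O(\lambda^{2L})$, which forces $\tau=0$. There is thus no solution at infinity. By Bézout's theorem, (30) has exactly $2^L$ solutions, counted with multiplicity.

For small $\theta_i$ we replace the second line by the condition that $\prod_i(\lambda^2-\theta_i^2)$ divides $\lambda^{-2}[\Lambda(\lambda)\Lambda(-\lambda)-A(\lambda)A(-\lambda)]$. This is an analytic deformation of the system, so its $2^L$ solutions vary continuously. For generic $\theta_i$, every eigenvalue is a solution by (24).

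These eigenvalues are generically distinct. To see this we use a degeneration in the spirit of [22]. Take $B'=0$ and $B=\operatorname{diag}(\sinh\gamma,0)$, so that $K=\cosh\lambda\,\operatorname{diag}(e^\lambda,e^{-\lambda})$, and let $\gamma\to0$. Then $\check R/x_2$ tends to $U-1$, an involution equal to the permutation up to diagonal signs. By (25), the rescaled $t(\theta_i)$ tends to $\operatorname{diag}(e^{\theta_i},e^{-\theta_i})$ on site $i$. These operators have $2^L$ distinct joint eigenvalues.

Distinctness is a Zariski-open condition on an irreducible parameter space. The eigenvalues therefore exhaust the solutions for generic parameters. Passing to the limit, *the spectrum of the homogeneous XXZ transfer matrix is the solution set of (30), with multiplicities, for all boundary parameters.*

### 4.2 Unconstrained sectors

Fix a solution $\Lambda$ of (30) and signs $\sigma,\sigma'$. For a polynomial $P$ in $X$, regarded as a function of $\lambda$, we define

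$$
\mathcal DP=\frac{\Lambda(\lambda)P(\lambda)-A(\lambda)P(-\lambda)-A(\gamma-\lambda)P(\lambda-\gamma)}{s\bar s}. \tag{31}
$$

We write $\bar{\mathcal D}$ for the same operator with signs $-\sigma,-\sigma'$, that is, with $\beta(-\lambda)$ in place of $\beta(\lambda)$.

The numerator is $\mathrm i\pi$-periodic and invariant under $\lambda\to\gamma-\lambda$. The zeros of $\delta$ are fixed points of this reflection modulo $\mathrm i\pi$, so the simple poles there cancel. The numerator also vanishes at $\lambda=0$ and $\mathrm i\pi/2$. Hence $\mathcal DP$ is a polynomial in $X$.

If $P$ is monic of degree $m$, then $\deg\mathcal DP\le m+L$. By (26), the coefficient of $X^{m+L}$ is $\mu-\mu_{L-2m}^{\sigma\sigma'}$.

We now work near $\lambda=0$, where $X$ is a local coordinate. Let $f=\Lambda/A$ and $g(\lambda)=1+f(-\lambda)$. Then $g(0)=2$, and (30) gives $f(\lambda)g(\lambda)=g(-\lambda)+O(\lambda^{2L+1})$. Write $P=g\psi$. Since $A(\gamma-\lambda)=O(\lambda^{2L+1})$, we find

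$$
\frac{s\,\delta}{x_1^{2L}\beta}\,\mathcal DP=g(-\lambda)\,[\psi(\lambda)-\psi(-\lambda)]+O(\lambda^{2L+1}). \tag{32}
$$

Let $\mathcal R=\mathbb C[X]/(X^{2L})$, which is the space of power series modulo $\lambda^{2L}$. Let $\mathcal P_d\subset\mathcal R$ consist of the polynomials in $X$ of degree less than $d$. Let $\mathcal S\subset\mathcal R$ consist of the products of $g$ with even series, so that $\dim\mathcal S=L$.

Reversing the signs $\sigma,\sigma'$ amounts to replacing $g$ by $g/\beta$, and we put $\bar{\mathcal S}=\mathcal S/\beta$. Equation (32) shows that

$$
\mathcal DP=O(X^{2L})\iff P\in\mathcal S,\qquad \bar{\mathcal D}P=O(X^{2L})\iff P\in\bar{\mathcal S}. \tag{33}
$$

By counting dimensions, $\mathcal S$ contains a non-zero $P\in\mathcal P_{L+1}$. For this $P$ we have $\deg\mathcal DP\le2L$, and therefore

$$
\Lambda(\lambda)P(\lambda)=A(\lambda)P(-\lambda)+A(\gamma-\lambda)P(\lambda-\gamma)+(\mu-\mu_{-L}^{\sigma\sigma'})\,p_L\,s\bar sX^{2L}, \tag{34}
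$$

where $p_L$ is the coefficient of $X^L$ in $P$. This is the inhomogeneous T-Q equation of [16, 17], obtained here without inhomogeneities or conditions on the boundaries.

### 4.3 Constrained sectors

Now let $\mu=\mu_j^{\sigma\sigma'}$, with $j=L-2M$ and $0\le M\le L-1$. This is the constraint of [18]. We say that a solution of (30) is

- of *type I* if $\mathcal DP=0$ for some $P\ne0$ of degree at most $M$;
- of *type II* if $\bar{\mathcal D}P=0$ for some $P\ne0$ of degree at most $L-1-M$.

#### 4.3.1 The two homogeneous equations

On $\mathcal R$ we use the non-degenerate pairing $\langle P_1,P_2\rangle=\operatorname{Res}_{X=0}P_1P_2X^{-2L}dX$. It satisfies $\mathcal P_d^\perp=\mathcal P_{2L-d}$.

Take an element $g\chi/\beta$ of $\bar{\mathcal S}$, with $\chi$ even. From (32) and $dX=\delta\,d\lambda/\sinh\gamma$ we get

$$
\langle\mathcal DP,\,g\chi/\beta\rangle=\operatorname*{Res}_{\lambda=0}\frac{g(\lambda)g(-\lambda)\chi(\lambda)\,[\psi(\lambda)-\psi(-\lambda)]}{\sinh\gamma\ s(\lambda)\,x_2(\lambda)^{2L}}\,d\lambda=0, \tag{35}
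$$

because the function under the residue is even. The constraint cancels the top coefficient of $\mathcal DP$ when $\deg P=M$. Thus $\mathcal D$ maps $\mathcal P_{M+1}$ into $\mathcal P_{M+L}=\mathcal P_{L-M}^\perp$. Together these facts give

$$
\mathcal D\,\mathcal P_{M+1}\subset(\bar{\mathcal S}+\mathcal P_{L-M})^\perp .
$$

If $\bar{\mathcal S}\cap\mathcal P_{L-M}=0$, the right side has dimension $M$. Then $\mathcal D$ has a kernel in $\mathcal P_{M+1}$, and $\Lambda$ is of type I.

Otherwise take $P\ne0$ in this intersection. By (33), $\bar{\mathcal D}P$ is divisible by $X^{2L}$, while its degree is less than $2L$. So it vanishes, and $\Lambda$ is of type II.

#### 4.3.2 Identification of the sectors

The sectors enter (22) with different exponents, so we must decide which solutions belong to $W=W_j^{\sigma\sigma'}$.

First take $a'=\kappa'=0$, so that $B'=0$ by (16). Take the remaining parameters generic, so that the $y_h$ are distinct. If $\mathcal DP=0$ with $\deg P=m$, then by (26) the coefficient of $X^{L+1}$ in $\Lambda$ is $-\Delta y_{\sigma(L-2m)}$.

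A solution of type I therefore has coefficient $-\Delta y_h$ with $\sigma h\ge j$. Similarly, one of type II has $\sigma h\le j-2$. We compare this with (28) and (29). No eigenvalue on $W$ is of type II, and no eigenvalue on the quotient by $W$ is of type I.

The existence of an eigenvalue of a given type, on $W$ or on the quotient, is a Zariski-closed condition on $(v,a,\kappa,a',\kappa')$. Indeed, the eigenvalues form a finite cover of the parameter space, and $P$ ranges over a projective space. Both exclusions thus hold for generic parameters.

By section 4.3.1, generically all eigenvalues on $W$ are of type I and all the others are of type II. These last two statements extend to every parameter value, since normalized polynomials $P$ have a convergent subsequence.

#### 4.3.3 Absence of spurious solutions

Assume that $j\ge1$ and that $e^\gamma$ is not a root of unity. We show that every solution of type I belongs to $W$, even at special boundary parameters. It suffices to show that such a solution survives any small change of the parameters. It is then a limit of generic solutions of type I, which belong to $W$.

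First, $\Lambda$ determines $P$ up to a factor. Two solutions satisfy

$$
P_1(\lambda)P_2(-\lambda)-P_1(-\lambda)P_2(\lambda)=O(\lambda^{2L+1}).
$$

The left side is a Laurent polynomial in $e^{2\lambda}$ with exponents between $-2M$ and $2M$. Since $4M\le2L$, it vanishes. Then $P_1/P_2$ is invariant under both $\lambda\to-\lambda$ and $\lambda\to\gamma-\lambda$. It is a $\gamma$-periodic rational function of $e^{2\lambda}$, hence constant. There are thus finitely many pairs $(\Lambda,P)$, up to the scale of $P$.

Next we describe these pairs by as many equations as unknowns. The $L+M$ unknowns are $P$ up to scale and

$$
g=1+g_1\lambda+g_3\lambda^3+\dots+g_{2L-1}\lambda^{2L-1}.
$$

Dividing the earlier $g$ by its even part and truncating brings it to this form, which is uniquely determined by $\Lambda$.

Given $g$, there are unique polynomials $\tau,\rho$ in $X$ of degree less than $L$ such that

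$$
\Lambda+s\bar sX^L\rho=A(\lambda)\frac{g(-\lambda)}{g(\lambda)}+O(\lambda^{2L+1}),\qquad \Lambda=\Lambda_0+s\bar s(\mu X^L+\tau).
$$

The pairs of type I are the solutions of the $L$ equations $P\in\mathcal S$ together with the $L$ equations $\rho=0$.

When $P\in\mathcal S$, the computation (32) gives $\mathcal DP+X^L\rho P=O(X^{2L})$. Since $\deg\mathcal DP<M+L$, the coefficients of $X^M,\dots,X^{L-1}$ in $\rho P$ vanish automatically. These $L-M$ linear forms in $\rho$ are independent, because they form a triangular system with the lowest non-zero coefficient of $P$ on the diagonal. Locally, $\rho=0$ therefore imposes only $M$ further equations.

Each pair is thus an isolated zero of $L+M$ holomorphic equations in $L+M$ unknowns. Such a zero persists under small changes of the parameters, as required. We have proved the following.

**Theorem 2.** *Let $Q\ne0,\pm2$ and let the boundary parameters be arbitrary.*

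*(a) The roots of $\Xi(E;c)$, with multiplicities, are obtained through (7) from the $2^L$ solutions of (30), with $\mu$ given by (13). Each solution satisfies (34) with some $P\ne0$ of degree at most $L$.*

*(b) If $\mu=\mu_{L-2M}^{\sigma\sigma'}$ with $0\le M\le L-1$, every solution is of type I or of type II. For generic parameters none is of both types, and $\sum_{m\le M}\binom Lm$ of them, counted with multiplicity, are of type I.*

*(c) For $j=L-2M\ge1$, every root of $Z_j^{\sigma\sigma'}$ comes from a solution of type I. Such a solution contributes its full multiplicity if it is not also of type II. If $e^\gamma$ is not a root of unity, every solution of type I gives a root of $Z_j^{\sigma\sigma'}$.*

Part (b) is the conjecture of [19], whose limiting case $M=L$ follows from (34). For $L=6$ and $M=3$ it gives the splitting $64=42+22$ found numerically there.

### 4.4 Bethe ansatz equations

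Let $X_i$ be the roots of $P$, and put $\xi=x_1/x_2$. The identity $x_1^2+x_2^2+Qx_1x_2=1$ gives $1/X=Q+\xi+\xi^{-1}$. Substituting either T-Q equation in (7), we find

$$
E=a_\sigma+a'_{\sigma'}+\sum_i\left(Q+\xi_i+\xi_i^{-1}\right). \tag{36}
$$

A root at $X=0$, should one occur, contributes $Q/2$ instead.

Suppose that the roots are distinct and avoid the zeros of $s\bar s\delta$. Then $\mathcal DP=0$ defines a polynomial $\Lambda$ exactly when the following equations hold, with denominators cleared:

$$
\xi_i^{2L}=\frac{F_\sigma(\xi_i^{-1})F'_{\sigma'}(\xi_i^{-1})}{F_\sigma(\xi_i)F'_{\sigma'}(\xi_i)}\prod_{l\ne i}\frac{(1+\xi_i\xi_l+Q\xi_i)(\xi_i+\xi_l+Q\xi_i\xi_l)}{(1+\xi_i\xi_l+Q\xi_l)(\xi_i+\xi_l+Q)}, \tag{37}
$$

$$
F_\sigma(\xi)=k_\sigma/X=Q+\sigma a+\xi+(1-\kappa+Qa_\sigma)\,\xi^{-1}.
$$

For $M$ such roots, the system (30) with $\mu=\mu_{L-2M}^{\sigma\sigma'}$ holds automatically, since $\Lambda/A=P(-\lambda)/P(\lambda)+O(\lambda^{2L+1})$. Equations (36) and (37) have the form found in [8, 12]. The polynomial formulation of Theorem 2 also covers singular roots.

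### 4.5 Spin-1 chain and diagonal boundaries

For $n=3$ we always have $r=r'=\nu=1$. The exponents in (22) are then the same for all integrable boundaries, and they run through alternate Fibonacci numbers:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $m_j^{++}$ | 0 | 0 | 1 | 3 | 8 | 21 |
| $m_j^{+-}=m_j^{-+}$ | 0 | 1 | 3 | 8 | 21 | 55 |
| $m_j^{--}$ | 1 | 3 | 8 | 21 | 55 | 144 |

For $L=4$, for instance, the degrees in (22) add up to $16+5\cdot5+40\cdot1=81$.

Up to constants, the 36 diagonal pairs listed in [8] are $B=a|i\rangle\langle i|$ and $B'=a'|l\rangle\langle l|$. For even $L$ this gives $c_1\in\{0,a'\kappa\}$, that is, $\mu\in\{\mu_2^{++},\mu_2^{+-}\}$. For odd $L$ it gives $c_1\in\{0,aa'\}$, that is, $\mu\in\{\mu_1^{+-},\mu_1^{++}\}$.

Theorem 2(b) therefore applies to the factor $\Xi$. For all 36 pairs and every $L$, each energy comes from one of the four homogeneous T-Q equations with at most $L/2$ roots.

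At higher spin this can fail even for diagonal boundaries. Take $n=4$, $b=1$, even $L$, and

$$
B=a\operatorname{diag}(1,1,0,0),\qquad B'=a'\operatorname{diag}(1,0,1,0),\qquad aa'\ne0 .
$$

Then $\ell_\pm=\pm a/2$, $\ell'_\pm=\pm a'/2$ and $c_1=aa'$, so $\mu=0$. On the other hand, $\mu_j^{\sigma\sigma'}=\sigma\sigma'aa'(v^{j-1}+v^{1-j})/4$ never vanishes. The $2^L$ transfer matrix eigenvalues belonging to $\Xi$ thus require the last term of (34).

## 5 Conclusion

We have obtained the spectrum and its multiplicities for Temperley-Lieb chains of any spin with general integrable boundaries. The spin enters only through the exponents given by (19) and the parameters of finitely many XXZ sectors. This answers the spectral question of [7] and the counting question of [8]. It also replaces the numerical tests of completeness in [8, 19] by proofs.

The factorization (22) has no exceptional parameters. The Bethe ansatz requires $Q\ne0,\pm2$, and the exclusion of spurious solutions at special boundaries requires that $e^\gamma$ is not a root of unity. Both conditions hold for $Q>2$, and so for the spin-1 chain at every real $q\neq0$. We have not constructed the eigenvectors in the $n$-state basis, nor determined the Jordan blocks of non-Hermitian chains.

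## References

1. H.N.V. Temperley and E.H. Lieb, Proc. R. Soc. A 322 (1971) 251.
2. M.N. Barber and M.T. Batchelor, Phys. Rev. B 40 (1989) 4621.
3. M.T. Batchelor, L. Mezincescu, R.I. Nepomechie and V. Rittenberg, J. Phys. A 23 (1990) L141.
4. B. Aufgebauer and A. Klümper, J. Stat. Mech. (2010) P05018.
5. R.I. Nepomechie and R.A. Pimenta, arXiv:1601.04378.
6. A. Lima-Santos, J. Stat. Mech. (2011) P01009.
7. J. Avan, P.P. Kulish and G. Rollet, Theor. Math. Phys. 169 (2011) 1530.
8. G.A.P. Ribeiro and A. Lima-Santos, arXiv:1210.7235.
9. A. Lima-Santos, J. Stat. Phys. 165 (2016) 953.
10. A. Nichols, V. Rittenberg and J. de Gier, arXiv:cond-mat/0411512.
11. J. de Gier and A. Nichols, arXiv:math/0703338.
12. J. de Gier and P. Pyatov, arXiv:hep-th/0312235.
13. D. Chernyak, A.M. Gainutdinov, J.L. Jacobsen and H. Saleur, SIGMA 19 (2023) 046.
14. J.L. Jacobsen and H. Saleur, arXiv:0709.0812.
15. J. Dubail, J.L. Jacobsen and H. Saleur, arXiv:0812.2746.
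16. J. Cao, W.-L. Yang, K. Shi and Y. Wang, arXiv:1307.2023.
17. N. Kitanine, J.-M. Maillet and G. Niccoli, arXiv:1401.4901.
18. R.I. Nepomechie, arXiv:hep-th/0304092.
19. R.I. Nepomechie and F. Ravanini, arXiv:hep-th/0307095, including the Addendum.
20. G. Niccoli and V. Terras, arXiv:2608.22365.
21. E.K. Sklyanin, J. Phys. A 21 (1988) 2375.
22. J.-M. Maillet and G. Niccoli, J. Math. Phys. 59 (2018) 091417.
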